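# On the Optimality Ratio of Whittle's Index Policy for Minimizing the Age of Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ users who share $M$ unreliable channels and pay costs that increase with their ages of information. Whittle's index policy is the standard heuristic for this problem. We bound its ratio to the optimal cost when all users may be different. If the costs grow at most polynomially, the ratio is bounded on every network by a constant that depends only on the degree, and no constant works for all degrees. This answers a question of Tripathi and Modiano. For the weighted average age, the ratio is below $1.37$ once every user needs only a small fraction of a channel. The same holds for Max-Weight, whose previous guarantee was $2$. However, the ratio does not tend to $1$. With one channel and success probabilities evenly spaced in $[1/2,1]$, the policy serves all users at essentially the same rate, from every initial state. For weighted ages, the worst-case many-users ratio lies between $1.08$ and $1.37$ for every number of channels.

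## I. Introduction

Monitoring and control systems need recent data. The age of information [1], which is the time since the newest delivered update was generated, measures how recent the data is. A basic scheduling problem for this metric has $N$ users, $M<N$ unreliable channels, and a cost for each user that increases with its age. This problem is a restless bandit, and its standard heuristic is Whittle's index policy [2]. The index was derived for weighted ages by Kadota et al. [3] and for general costs by Tripathi and Modiano [4]. In simulations the policy is close to optimal.

One explanation follows Weber and Weiss [5]. The users are divided into a fixed number of classes, and $N$ and $M$ grow proportionally. Maatouk et al. [6] proved asymptotic optimality in this regime under a recurrence assumption. Kriouile, Assaad and Maatouk [7] removed that assumption for two classes and sufficiently large $M/N$. Other policies are asymptotically optimal for finite-state bandits under mild conditions [8], but those results do not concern the index policy.

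A second approach bounds the ratio to the optimal cost and needs no classes. For weighted ages on one channel, the known factors are $8$ for Whittle's policy [9], [10] and $2$ for Max-Weight [11]. For reliable channels, the factor $2$ goes back to the analysis of greedy maintenance scheduling in [12]. We know of no such bound for nonlinear costs, and [4, Sec. IV] asks whether Whittle's policy is always within a constant factor of the optimum.

This leaves a basic question: how far from optimal can the policy be when all users are different? Our contributions are the following.

- We prove a constant-factor guarantee for every network whose costs have degree at most $r$ (Theorem 1). The users may have different cost functions. The factor is $5$ for $r=1$, which includes concave costs, and $(4r+4)^{r+1}$ in general.
- We prove a sharper guarantee in the many-users regime (Theorem 2). For weighted ages it is below $1.37$. It needs no classes, no attractor assumption and no bound on the spread of the parameters, and it applies to the long-run cost of the actual stochastic system.
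- We show that the policy is not asymptotically optimal for distinct users (Theorem 3). Users with close parameters cannot overtake each other, so a chain of them is forced to share one delivery rate. The resulting ratio grows exponentially with $r$, which rules out a constant factor for general costs.

Some of our tools have precedents. Dual prices were used to prove approximation guarantees for reward-maximizing index policies in [13]. Potentials built from truncated heights appear in bamboo trimming, where one bounds the maximum height under the greedy rule; see [14], [15]. The self-improving tail estimate in Proposition 3 is in the spirit of the John–Nirenberg inequality [16].

Section II gives the model, and Section III the index and the lower bounds. Section IV contains the main results. Section V evaluates the constants, and Section VI concludes.

## II. System Model and Problem Formulation

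### A. System Model

In each slot $t=1,2,\dots$, the scheduler selects a set $S(t)$ of at most $M$ users. An attempt by user $i$ succeeds with probability $p_i\in(0,1]$, independently of everything else. The outcome is known at the end of the slot. The age $a_i(t)\ge1$ returns to $1$ after a success, also called a delivery, and otherwise grows by one. The initial ages are arbitrary.

### B. Problem Formulation

User $i$ has a positive nondecreasing cost function $f_i$. For a causal, possibly randomized policy $\pi$, let

$$J_T^\pi=\frac1T\sum_{t=1}^T\sum_{i=1}^N\mathbb E f_i(a_i(t)),\qquad J^\pi=\limsup_{T\to\infty}J_T^\pi,\qquad J^*=\inf_\pi J^\pi .$$

For a real $r\ge1$, we say that $f$ has *degree at most $r$* if $f(a)/a^r$ is nonincreasing. All costs below have finite degree. *Power costs* are $f_i(a)=w_ia^r$. The case $r=1$ is the weighted average age, and $w_i\equiv1$ then gives the objective of [7].

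## III. Relaxed Problem and Whittle's Index Policy

### A. Whittle's Index

Fix a user and drop its subscript. Let $G$ be geometric on $\{1,2,\dots\}$ with parameter $p$, and put $\bar f(a)=\mathbb E f(a+G)$ for $a\ge0$. The Whittle index is [4]

$$W(a)=p\Big[a\bar f(a)-\sum_{j=1}^a f(j)\Big].$$

Whittle's policy schedules the $M$ users of largest index, with ties broken arbitrarily. We denote its cost by $J^{WI}$. Since $\bar f(a-1)=pf(a)+(1-p)\bar f(a)$,

$$\frac{\bar f(a)-\bar f(a-1)}p=\bar f(a)-f(a),\tag{1}$$

$$\frac{W(a)-W(a-1)}p=(a-1)\big(\bar f(a)-\bar f(a-1)\big)+\bar f(a)-f(a).\tag{2}$$

In particular, $W$ is nondecreasing and $W(0)=0$.

### B. Relaxed Problem

The relaxed problem replaces the channel constraint by a price $\lambda$ per attempt. We use its lower bound in the following form.

**Proposition 1.** *Let $b_1,\dots,b_N\ge0$ be integers and let $\lambda\ge\max_iW_i(b_i)$. If a policy $\pi$ makes at most $mT$ attempts in the first $T$ slots, for every $T$, then*

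$$\sum_i\bar f_i(b_i)\le J^\pi+m\lambda .$$

*Proof.* See Appendix A. ∎

### C. Power Costs

For power costs, define

$$c_i=(w_ip_i)^{1/(r+1)},\quad h_i=\frac{c_i}{p_i},\quad H=\sum_ih_i,\quad L=\frac{H^{r+1}}{(r+1)M^r},\quad \delta=\frac{M\max_ih_i}{H}.$$

The bound $L$ below corresponds to giving user $i$ a fraction $Mh_i/H$ of a channel. The *many-users regime* is $\delta\to0$. If the $w_i$ and $p_i$ stay in a compact subset of $(0,\infty)$, this means $N/M\to\infty$.

Let $n_i(T)$ be the number of deliveries of user $i$ in the first $T$ slots. For $r=1$ and $M=1$, part (b) below follows from [3, Thm. 6].

**Proposition 2.** *For power costs, the following hold.*

*(a) $J^\pi\ge\frac1{r+1}\sum_iw_i\mu_i^{-r}$, where $\mu_i=\limsup_T\mathbb E n_i(T)/T$.*

*(b) $J^*\ge L$.*

*(c) If $M=1$ and the $w_i,p_i$ stay in a compact subset of $(0,\infty)$, then $J^*/L\to1$ as $N\to\infty$.*

*Proof.* See Appendix B. ∎

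Write $W_i(a)=\frac r{r+1}\big(c_i\zeta(a,p_i)\big)^{r+1}$, where

$$\zeta(a,p)=\Big[\frac{r+1}{r}\Big(a\,\mathbb E(a+G)^r-\sum_{j=1}^aj^r\Big)\Big]^{1/(r+1)} .$$

The policy thus ranks users by $z_i=c_i\zeta(a_i,p_i)$. This quantity is close to the *height* $x_i=c_ia_i$.

**Lemma 1.** *There is $B=B(r)\ge1$ such that $a\le\zeta(a,p)\le a+B/p$. The function $\zeta$ is strictly increasing in $a$ and continuous in $p$. As $a\to\infty$, $\zeta(a,p)-a$ converges to a continuous function of $p$, uniformly on compact subsets of $(0,1]$.*

*Proof.* See Appendix B. ∎

**Remark 1.** For $r=1$, the two usual Max-Weight rules rank users by $\sqrt{w_ip_i}\,a_i$ and by $w_ip_ia_i(a_i+2)$. They correspond to $\zeta=a$ and $\zeta=\sqrt{a(a+2)}$, which also satisfy Lemma 1. Theorems 2 and 3 use nothing else about the policy, so they hold for these rules as well.

## IV. Optimality Ratio of Whittle's Index Policy

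### A. A Guarantee for Every Network

**Theorem 1.** *Suppose that every $f_i$ has degree at most $r$. For all $N$, $M$, success probabilities and initial ages,*

$$J^{WI}\le(4r+4)^{r+1}J^*.$$

*If $r=1$, then $J^{WI}\le5J^*$.*

*Proof.* See Appendix C. ∎

The proof compares Whittle's policy with a slowed-down copy of an arbitrary policy, using the smallest scheduled index as the price.

### B. The Many-Users Regime

For $u\ge0$, let $\nu(u)\in[1,2]$ be the unique positive solution of $\nu=2-e^{-u\nu}$. Define

$$\rho_r=r(r+1)\int_0^\infty u^{r-1}\exp\Big(-\int_0^u\nu(v)\,dv\Big)du .$$

Since $\nu\ge1$, we have $\rho_r\le\Gamma(r+2)$. Section V shows that $\rho_1<1.37$.

**Theorem 2.** *For every $r\ge1$ and $\xi>0$, there is $\delta_0>0$ such that every network with power costs of exponent $r$ and $\delta\le\delta_0$ satisfies, from all initial ages,*

$$J^{WI}\le(\rho_r+\xi)L\le(\rho_r+\xi)J^*.$$

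The proof has three steps.

- We bound the cost by a moment of the height $\theta(t)$ at which users are served (Lemma 2).
- We study an excursion of $\theta$ above a level $u$. A rise of $\theta$ can only be sustained by users whose heights grow at least as fast. Once served, these users stay below $u$ for a while, which limits the excursion (Lemma 3).
- We apply this limit to the sub-excursions as well. This improves the estimate, and we iterate (Lemma 4 and Proposition 3).

Scale the weights so that $H=M$, and replace $\delta$ by $B\delta$. Then $c_i\le h_i\le\delta$ and $x_i\le z_i\le x_i+\delta$. Put $\varepsilon=\delta^{1/4}$, and take $\delta$ small enough that $4\delta\le\varepsilon\le1$. With $\theta(t)=\min_{j\in S(t)}x_j(t)$, we have

$$x_j(t)\le\theta(t)+\delta\qquad\text{for all }j\notin S(t).\tag{3}$$

To handle the initial state, start the clock at $t_0=1-\max_ja_j(1)$. For $t_0\le t\le0$, set $a_j(t)=(a_j(1)+t-1)^+$, and regard the $M$ highest users as scheduled and unsuccessful. Then $\theta(t_0)=0$, inequality (3) still holds, and the height of user $j$ never grows by more than $c_j$ in a slot.

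Write $\langle Y\rangle=\frac1T\sum_{t_0<t\le T}\mathbb EY(t)$. In this subsection and Appendices D–F, $o(1)$ denotes a quantity that vanishes when first $T\to\infty$ and then $\delta\to0$. The second limit is uniform over networks, and both are uniform for $u$ in bounded sets.

The deliveries of a user divide time into *cycles*, each ending with a delivery. User $j$ is *flagged* at time $t$ if $x_j(s)>\theta(s)+\varepsilon$ at some $s\le t$ in its current cycle. Let $\beta(t)$ be the fraction of $S(t)$ that is flagged.

**Lemma 2.** *For a constant $C$ depending only on $r$,*

$$\langle\theta\rangle\le1+o(1),\qquad\langle\theta^{r+2}\rangle\le C+o(1),\qquad\langle\beta(1+\theta)\rangle=o(1),$$

*and $J_T^{WI}/L\le\langle\theta^{r+1}\rangle+o(1)$.*

*Proof.* See Appendix D. ∎

**Definition 1.** Fix $u>0$. An integer interval $I=(a,b]$ with $a\ge t_0$ is a *window* if $\theta(t)>k:=\max\{u,\theta(a)\}$ for all $t\in I$. For a window, put $g(a)=0$ and $g(t)=\theta(t)-k$ on $I$, and define

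$$X(I)=\sum_{t\in I}g(t),\qquad R(s)=b-s+1,\qquad d(s)=\max_{a\le s'<s}\frac{(g(s)-g(s')-\varepsilon)^+}{s-s'} .$$

For a process $\eta$, write $\eta(I)=\sum_{t\in I}\eta(t)$.

**Lemma 3.** *There is a process $\eta\ge0$ with $\langle\eta\rangle=o(1)$ such that, on every sample path, every window satisfies*

$$X(I)+\sum_{s\in I}\min\{u,d(s)R(s)\}\le|I|+\eta(I).$$

*Proof.* See Appendix E. ∎

**Lemma 4.** *There is a deterministic $\kappa=o(1)$ such that every window $I$ carries numbers $y(s)\ge0$, $s\in I$, with the following properties.*

*(a) $\sum_{s\in I}y(s)=X(I)$.*

*(b) For $v>0$, every maximal interval $I'\subseteq I$ on which $y>v$ is a window, and $\sum_{s\in I'}(y(s)-v)\le X(I')$.*

*(c) $\sum_{s\in I}\min\{u,y(s)\}\le\sum_{s\in I}\min\{u,d(s)R(s)\}+\kappa|I|$.*

*Proof.* See Appendix F. ∎

Replacing $\eta$ by $\eta+\kappa$, we obtain

$$X(I)+\sum_{s\in I}\min\{u,y(s)\}\le|I|+\eta(I).\tag{4}$$

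**Proposition 3.** *Every window satisfies $X(I)\le|I|/\nu(u)+\eta(I)$.*

*Proof.* Suppose that $X(I)\le m|I|+\eta(I)$ for all windows. By (4), this is true for $m=1$. Fix a window $I$, and let $\Lambda(v)=\sum_{s\in I}(y(s)-v)^+$. By Lemma 4(b), for almost every $v>0$,

$$\Lambda(v)\le m\,\#\{s:y(s)>v\}+\eta(I)=-m\Lambda'(v)+\eta(I).$$

Hence $e^{v/m}(\Lambda(v)-\eta(I))$ is nonincreasing. Since $\Lambda(0)=X(I)$,

$$\sum_{s\in I}\min\{u,y(s)\}=\Lambda(0)-\Lambda(u)\ge(1-e^{-u/m})\big(X(I)-\eta(I)\big).$$

Substituting in (4) gives $(2-e^{-u/m})(X(I)-\eta(I))\le|I|$. The hypothesis therefore holds with $1/m$ replaced by $2-e^{-u/m}$. Under this iteration, $1/m$ increases from $1$ to $\nu(u)$. ∎

*Proof of Theorem 2.* Let $Q(u)=\langle(\theta-u)^+\rangle$, so that $-Q'(u)=\langle\mathbf 1\{\theta>u\}\rangle$ almost everywhere. Since $\theta(t_0)=0$, the maximal runs of $\{\theta>u\}$ in $(t_0,T]$ are windows with $k=u$. Summing Proposition 3 over these runs gives

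$$Q'(u)\le-\nu(u)Q(u)+o(1).$$

As $Q(0)\le1+o(1)$, it follows that $Q(u)\le\exp(-\int_0^u\nu)+o(1)$ on bounded intervals. Now

$$\langle\theta^{r+1}\rangle=r(r+1)\int_0^\infty u^{r-1}Q(u)\,du .$$

By the bound on $\langle\theta^{r+2}\rangle$, the range $u>U$ contributes $O(1/U)$. Thus $\langle\theta^{r+1}\rangle\le\rho_r+o(1)$. Lemma 2 and Proposition 2(b) complete the proof. ∎

### C. Failure of Asymptotic Optimality

**Theorem 3.** *Consider power costs of exponent $r$.*

*(a) Let $M=1$, $w_i=w(i/N)$ and $p_i=p(i/N)$, where $w$ and $p\le1$ are positive $C^1$ functions on $[0,1]$. Put $c=(wp)^{1/(r+1)}$, and suppose that*

$$\chi:=\|c\|_\infty\,\|(1/c)'\|_\infty\int_0^1\frac{ds}{p(s)}<1 .$$

*Then, from every initial state, the users' long-run delivery rates under Whittle's policy differ by at most $e^{-\Omega(N)}$, and*

$$\liminf_{N\to\infty}\frac{J^{WI}}{J^*}\ge\frac{\int_0^1w\;\big(\int_0^11/p\big)^r}{\big(\int_0^1c/p\big)^{r+1}} .\tag{5}$$

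*The right side exceeds $1$ unless $c$ is constant.*

*(b) For every $M$, there are networks with reliable channels, suitable initial ages and $\delta\to0$ on which*

$$\frac{J^{WI}}{J^*}\longrightarrow\frac{e^{r+1}-1}{(r+1)(e-1)^{r+1}} .\tag{6}$$

*Proof.* See Appendix G. ∎

**Corollary 1.** *The worst-case ratio of Whittle's policy is finite over costs of any fixed degree. It is infinite over all nondecreasing costs, even with one reliable channel and all initial ages equal to $1$.*

*Proof.* The first statement is Theorem 1. For the second, take $p\equiv1$ and $1/c(s)=1+\chi s$ in Theorem 3(a). As $\chi\uparrow1$, the bound (5) tends to

$$\frac{1-2^{-r}}{r(\ln2)^{r+1}},\tag{7}$$

which is unbounded in $r$. ∎

**Corollary 2.** *For the weighted average age and every $M$, the worst-case ratio of Whittle's policy as $\delta\to0$ lies between $\frac{e+1}{2(e-1)}>1.08$ and $\rho_1<1.37$. The same holds for Max-Weight.*

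*Proof.* Combine Theorem 2, Theorem 3(b) and Remark 1. ∎

## V. Numerical Results

### A. Evaluation of $\rho_1$

The map $\nu\mapsto2-e^{-u\nu}$ is increasing and concave. Hence any $\nu'\ge0$ with $\nu'\le2-e^{-u\nu'}$ is at most $\nu(u)$.

The function $u+u^2+\ln(1-u)$ vanishes at $0$, increases up to $1/2$, then decreases, and is positive at $2/3$. It follows that $\nu(u)\ge1+u$ on $[0,2/3]$. For $u\ge2/3$, we get $\nu(u)\ge5/3$, and therefore $\nu(u)\ge2-e^{-5u/3}$. With $b=\frac35e^{-10/9}$,

$$\frac{\rho_1}2\le\int_0^{2/3}e^{-u-u^2/2}\,du+e^{-8/9}\int_0^\infty e^{-2s+b(1-e^{-5s/3})}\,ds .$$

The first term is below $0.4582$. Using $e^{bv}\le1+(e^b-1)v$ on $[0,1]$, the second is at most $e^{-8/9}\big(\frac12+\frac5{22}(e^b-1)\big)<0.2260$. Hence $\rho_1<1.37$. Numerical integration gives $\rho_1\approx1.35$.

### B. Evaluation of the Lower Bounds

The table gives the lower bounds on the worst-case ratio, rounded down.

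| $r$ | 1 | 2 | 5 | 10 |
|---|---|---|---|---|
| Every initial state, (7) | 1.04 | 1.12 | 1.74 | 5.6 |
| Worst initial state, (6) | 1.08 | 1.25 | 2.60 | 14.1 |

Weights are not needed for a gap. Take $r=1$, $w\equiv1$ and $p(s)=(1+s)/2$. Then $\chi=\sqrt2\ln2<1$, and (5) gives

$$\liminf_{N\to\infty}\frac{J^{WI}}{J^*}\ge\frac{2\ln2}{(4-2\sqrt2)^2}>1.009 .$$

This is the unweighted objective of [7], on a single channel. It does not contradict [6] or [7], where the number of classes is fixed and $M$ grows with $N$.

## VI. Conclusion

For arbitrary users, Whittle's index policy is within a constant factor of the optimum when the costs grow polynomially. It is within $37\%$ for weighted ages in the many-users regime, but it is not asymptotically optimal there.

We have not determined the exact constants. For weighted ages, the interval $[1.08,1.37]$ remains, and its upper end is only asymptotic in $\delta$. For degree $r$, our lower bound is exponential, while our upper bound is $r^{O(r)}$. We also do not know whether the gap of Theorem 3(a) persists with several unreliable channels.

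## Appendix A: Proof of Proposition 1

Fix a user. Define $V(1)=0$ and $V(s+1)-V(s)=\bar f(s\vee b)-f(s)\ge0$. Then $pV(b+1)=W(b)$, and (1) gives

$$pV(s+1)\le W(b)+\bar f(s\vee b)-\bar f(b)\qquad(s\ge1).$$

An attempt at age $s$ lowers the expected next value of $V$ by $pV(s+1)$. Under either action, we therefore have

$$f(s)+\lambda\mathbf 1\{\text{attempt}\}+\mathbb E[\Delta V\mid\text{past}]\ge\bar f(b).$$

Summing over users and slots,

$$\sum_i\bar f_i(b_i)\le J_T^\pi+m\lambda+\frac1T\sum_i\mathbb EV_i(a_i(T+1)).$$

Finite degree gives $V_i\le C(1+f_i)$ for some $C$. If $J^\pi<\infty$, the last term thus has lower limit zero. ∎

## Appendix B: Proofs of Proposition 2 and Lemma 1

*Proposition 2(a) and (b).* The deliveries of user $i$ split the horizon into at most $n_i(T)+1$ intervals. An interval of length $\ell$ costs at least $w_i\ell^{r+1}/(r+1)$. By Jensen's inequality,

$$J_T^\pi\ge\frac1{r+1}\sum_iw_i\Big(\frac{\mathbb En_i(T)+1}T\Big)^{-r}.$$

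This gives (a). Put $q_i=(\mathbb En_i(T)+1)/(p_iT)$, so that $\sum_iq_i\le M+O(1/T)$. The right side equals $\frac1{r+1}\sum_ih_i(q_i/h_i)^{-r}$, which is at least $\frac H{r+1}(\sum_iq_i/H)^{-r}$ by convexity. This gives (b).

*Proposition 2(c).* Choose independent uniform $\phi_j\in[0,1]$, and give user $j$ marks at the points $(n+\phi_j)/c_j$, $n\ge0$. Process all marks in increasing order. At each mark, schedule its owner until a delivery occurs.

The time $\tau$ between consecutive deliveries of user $i$ is the total duration of the marks in an interval of length $1/c_i$. Given $\phi_i$, the users contribute independently to $\tau$. User $j$ contributes $h_j/c_i$ on average, with bounded moments of every order. Thus $\mathbb E\tau=H/c_i=\Theta(N)$, and $\|\tau-\mathbb E\tau\|_{r+1}=O(\sqrt N)$ by the Marcinkiewicz–Zygmund inequality. Each cycle therefore has expected cost at most $(1+o(1))w_i(H/c_i)^{r+1}/(r+1)$.

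For any $\xi>0$, the marks in $[0,v]$ take at least $(1-\xi)Hv$ slots, except with probability exponentially small in $v$. User $i$ owns at most $c_iv+1$ of these marks. Its average cost is thus at most $(1+o(1))h_iH^r/(r+1)$. Summing over $i$ gives (c).

*Lemma 1.* By convexity,

$$a\,\mathbb E(a+G)^r-\sum_{j=1}^aj^r\ge\sum_{j=1}^a\big(a^r-(j-1)^r\big)\ge\frac{r\,a^{r+1}}{r+1}.$$

Put $A=\|a+G\|_r$, so that $A\le a+B/p$ for a suitable $B(r)\ge1$. The same expression is at most $aA^r-a^{r+1}/(r+1)$, which is at most $rA^{r+1}/(r+1)$ by Young's inequality. This proves both bounds on $\zeta$.

Strict monotonicity follows from (2), and continuity in $p$ is clear. Finally, uniformly on compact sets of $p$, the expression equals

$$\frac r{r+1}a^{r+1}+\Big(\frac rp-\frac12\Big)a^r+O(a^{r-1}).$$

Hence $\zeta(a,p)-a\to1/p-1/(2r)$. ∎

## Appendix C: Proof of Theorem 1

Let $\lambda(t)$ be the smallest index in $S(t)$. Put $b_i(t)=0$ for $i\in S(t)$, and $b_i(t)=a_i(t)$ otherwise. Then $W_i(b_i(t))\le\lambda(t)$ for all $i$. Here $\langle\cdot\rangle$ denotes the expected average over slots $1,\dots,T$.

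*Step 1: bounding the cost.* By (1), the nonnegative potential $\sum_i\bar f_i(a_i-1)/p_i$ has conditional drift $\sum_i\bar f_i(b_i)-\sum_if_i(a_i)$. Hence

$$J_T^{WI}\le\Big\langle\sum_i\bar f_i(b_i)\Big\rangle+O(1/T).$$

*Step 2: slowing down a policy.* Given a policy $\pi$ and an integer $k\ge1$, act in slot $kn$ as $\pi$ acts in slot $n$, and idle in all other slots. In slots $k(n-1)+1,\dots,kn$, each age is at most $k$ times its value under $\pi$ in slot $n$. The new policy costs at most $k^rJ^\pi$ and makes at most $MT/k$ attempts in $T$ slots.

Proposition 1 then gives $\sum_i\bar f_i(b_i(t))\le k^rJ^*+M\lambda(t)/k$. It also gives $\sum_i\bar f_i(0)\le J^*$. Therefore

$$J_T^{WI}\le k^rJ^*+\frac Mk\langle\lambda\rangle+O(1/T).\tag{8}$$

*Step 3: bounding the price.* Let $\Delta_i(a)$ denote the quantity (2) for user $i$. The nonnegative potential $\sum_iW_i(a_i-1)/p_i$ has conditional drift $\sum_i\Delta_i(a_i)-\sum_{i\in S}W_i(a_i)$. Hence

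$$M\langle\lambda\rangle\le\Big\langle\sum_i\Delta_i(a_i)\Big\rangle+O(1/T).$$

The degree condition gives $f(s)-f(s-1)\le rf(s)/s$ for $s\ge2$, so

$$\Delta(a)\le ra\,\mathbb E\frac{f(a+G)}{a+G}+\bar f(a)-f(a).$$

If $r=1$, the first term is at most $f(a)$, and $\bar f(a)\le f(a)+\bar f(0)$. Thus $\Delta(a)\le f(a)+\bar f(0)$.

In general, $\Delta(a)\le(r+1)\bar f(a)$. Separating the cases $G\le a/r$ and $G>a/r$ gives $f(a+G)\le ef(a)+(r+1)^rf(G)$. Consequently,

$$M\langle\lambda\rangle\le A_1J_T^{WI}+A_2J^*+O(1/T),$$

where $A_1=A_2=1$ if $r=1$, and $A_1=e(r+1)$, $A_2=(r+1)^{r+1}$ in general.

Since $J_T^{WI}$ is finite, substituting in (8) gives, for every integer $k>A_1$,

$$J^{WI}\le\frac{k^{r+1}+A_2}{k-A_1}\,J^*.$$

For $r=1$, take $k=2$ to obtain $5$. In general, take $k=\lceil A_1\rceil+1\le(e+1)(r+1)$ and use $(e+1)^{r+1}+1\le4^{r+1}$. ∎

## Appendix D: Proof of Lemma 2

The slots $t\le0$ contribute $O(1/T)$ to all averages.

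*Moments.* The potential $\sum_jx_j/p_j$ has drift $M-\sum_{j\in S}x_j$. Hence $\langle\theta\rangle\le1+o(1)$.

Put $q=r+2$ and $\Psi=\sum_jx_j^q/p_j$. By (3) and $\sum_jh_j=M$, the drift of $\Psi$ is at most

$$q\sum_jh_j(x_j+\delta)^{q-1}-\sum_{j\in S}x_j^q\le\sum_{j\in S}\big[2q(x_j+2)^{q-1}-x_j^q\big]\le\frac12\sum_{j\in S}(C-x_j^q),$$

where $C$ depends only on $r$. Thus

$$\Big\langle\frac1M\sum_{j\in S}x_j^{r+2}\Big\rangle\le C+o(1).\tag{9}$$

By (3), the drift is also at most $C_1-C_2\Psi$ for positive constants that depend on the network. Hence $\mathbb E\Psi(t)$ is bounded in $t$.

*Flagged attempts.* Put $U=\delta^{-1/4}$. Consider the first slot $s$ of a cycle at which user $j$ is flagged. The cycles with $s\le0$ contain $O(1)$ attempts in expectation. For $s\ge1$, this event is determined before the outcomes of slot $s$. The expected number of attempts from $s$ to the end of the cycle is thus at most $1/p_j\le\delta/c_j$.

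If $x_j(s)>U$, all these attempts occur above height $U$. By (9), such attempts form a fraction $o(1)$ of the total.

Otherwise, let $\gamma$ be the least multiple of $\varepsilon/4$ with $\gamma\ge\theta(s)+\delta$. Then $\gamma+\varepsilon/2<x_j(s)\le U$. So $x_j>\gamma$ in at least $\varepsilon/(2c_j)$ slots $s'\le s$ of this cycle. Let the cycle charge the corresponding pairs $(s',\gamma)$.

For such a pair, let $s''$ be the first slot at or after $s'$ with $\theta(s'')+\delta\le\gamma$. Then $s''\le s$, and (3) forces $j\in S(s'')$. Since $s''$ depends only on the pair, each pair is charged at most $M$ times. There are $O(U/\varepsilon)$ possible values of $\gamma$. The expected number of flagged attempts in these cycles is therefore

$$O\Big(\frac\delta\varepsilon\cdot\frac U\varepsilon\Big)M(T-t_0)=O(\delta^{1/4})M(T-t_0).$$

Thus $\langle\beta\rangle=o(1)$. Hölder's inequality and (9) give $\langle\beta\theta\rangle=o(1)$.

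*Cost.* The potential $\sum_jw_j\sum_{n<a_j}n^r$ has bounded expectation, because $\Psi$ does. Its drift is

$$\sum_jw_ja_j^r-\sum_{j\in S}p_jw_j\sum_{n\le a_j}n^r .$$

Since $L=M/(r+1)$, this gives

$$\frac{J_T^{WI}}L\le\Big\langle\frac1M\sum_{j\in S}(x_j+\delta)^{r+1}\Big\rangle+o(1).$$

Flagged attempts contribute $o(1)$, again by Hölder's inequality and (9). All other attempts have $x_j\le\theta+\varepsilon$. The result follows. ∎

## Appendix E: Proof of Lemma 3

Give each user its own sequence of independent outcomes, one of which is consumed at each attempt. Let $G_j(t)$ be the number of attempts, from slot $t$ on, that user $j$ needs for its next delivery. For $t\ge1$, given the past, the $G_j(t)$ are independent and geometric with means $1/p_j$.

*Step 1: a pathwise balance.* Discard the cycles whose height at time $a$ exceeds $k+\varepsilon$. These are flagged from time $a$ on. Over the remaining cycles, consider the potential

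$$\sum_jG_j(t)\,(x_j(t)-k-\varepsilon)^+ .$$

It is zero at time $a$ and is never negative. An attempt lowers it by exactly $(x_j-k-\varepsilon)^+$, whatever the outcome. Aging into slot $t$ raises it by at most $\sum_jc_jG_j(t)\mathbf 1\{x_j(t)>u\}$. Counting only the unflagged attempts, we obtain

$$M\sum_{t\in I}\big(g(t)-\varepsilon-\beta(t)\theta(t)\big)\le\sum_{t\in I}\Big[M-\sum_jh_j\mathbf 1\{x_j(t)\le u\}+M\eta_1(t)\Big],\tag{10}$$

where

$$M\eta_1(t)=\Big|\sum_j(c_jG_j(t)-h_j)\mathbf 1\{x_j(t)>u\}\Big|.$$

The sum inside has conditional mean zero and variance at most $\sum_jh_j^2\le\delta M$. Thus $\langle\eta_1\rangle=o(1)$.

*Step 2: users below level $u$.* Let $Y_j(s)$ indicate a success. Fix $t\in I$. A delivery of user $j$ at $s\in(a,t)$ with $c_j(t-s)\le u$ ensures $x_j(t)\le u$. Each user has at most one such delivery, since a second would occur at height at most $u$, whereas $\theta>u$ on $I$. Therefore

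$$\sum_jh_j\mathbf 1\{x_j(t)\le u\}\ge\sum_{a<s<t}\ \sum_{j\in S(s)}c_j\mathbf 1\{c_j(t-s)\le u\}-M\eta_2(t),$$

where

$$M\eta_2(t)=\max_{t_0\le a'<t}\Big|\sum_{a'<s<t}\ \sum_{j\in S(s)}(h_jY_j(s)-c_j)\mathbf 1\{c_j(t-s)\le u\}\Big| .$$

For fixed $t>u/\min_jc_j$, the terms are martingale differences in $s$. An attempt contributes variance at most $\delta c_j\mathbf 1\{c_j(t-s)\le u\}$, and this sums to at most $\delta u$ over $t$. Doob's inequality gives $\langle\eta_2^2\rangle\le16\delta u/M+O(1/T)$, so $\langle\eta_2\rangle=o(1)$.

When we sum over $t\in I$, an attempt of user $j$ at $s\in I$ contributes

$$c_j\min\{b-s,\lfloor u/c_j\rfloor\}\ge\min\{u,c_jR(s)\}-\delta .$$

*Step 3: rates of the scheduled users.* Let $j\in S(s)$ be unflagged, and let $a\le s'<s$. If $s'$ is in the current cycle of $j$, then $x_j(s')\le\theta(s')+\varepsilon$. Otherwise, $x_j(s)\le c_j(s-s')$. In both cases,

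$$g(s)-g(s')\le x_j(s)-\theta(s')\le\varepsilon+c_j(s-s').$$

Hence $c_j\ge d(s)$.

Substituting Steps 2 and 3 in (10) proves the lemma with $\eta=\varepsilon+\delta+\beta(\theta+u)+\eta_1+\eta_2$. This process does not depend on the window, and Lemma 2 gives $\langle\eta\rangle=o(1)$. ∎

## Appendix F: Proof of Lemma 4

For $a<s\le t\le b$, define

$$D(s)=\max_{a\le s'<s}\frac{g(s)-g(s')}{s-s'},\qquad\sigma(s,t)=\min_{s\le s'\le t}D(s'),\qquad y(s)=\sum_{t=s}^b\sigma(s,t).$$

All these numbers are positive. The $\sigma(\cdot,t)$ are the slopes of the greatest convex minorant of $g$ on $[a,t]$. We need only the identity

$$\sum_{a<s\le t}\sigma(s,t)=g(t).\tag{11}$$

To prove "$\ge$", let $s_1$ minimize $D$ on $(a,t]$. Then

$$g(s_1)-g(a)\le D(s_1)(s_1-a)=\sum_{a<s\le s_1}\sigma(s,t),$$

and we repeat the argument on $(s_1,t]$.

To prove "$\le$", use induction on $t$. Let $s'$ attain the maximum in $D(t)$. We have $\sigma(s,t)\le\sigma(s,s')$ for $s\le s'$, and $\sigma(s,t)\le D(t)$ for $s>s'$. The sum is thus at most $g(s')+D(t)(t-s')=g(t)$.

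If $s'=a$, or if $D>D(s')$ on $(s',t]$, then $\sigma(s,t)=\sigma(s,s')$ for $a<s\le s'$. In either case, (11) gives

$$\sum_{s'<s\le t}\sigma(s,t)=g(t)-g(s').\tag{12}$$

*(a)* Sum (11) over $t\in I$.

*(b)* Write $I'=(a',b']$. If $a'>a$, we claim that $D>D(a')$ on $I'$. Otherwise, let $s$ be the first point of $I'$ with $D(s)\le D(a')$. Then $\sigma(a',t)=\sigma(s,t)$ for all $t\ge s$. This gives $y(a')\ge y(s)>v$, contradicting the maximality of $I'$.

So (12) applies with $s'=a'$ and every $t\in I'$. It shows that $g>g(a')$ on $I'$, and hence that $I'$ is a window with excess $g-g(a')$. For $s\in I'$, the sum $\sum_{t>b'}\sigma(s,t)$ is empty if $b'=b$, and is at most $y(b'+1)\le v$ otherwise. Therefore

$$\sum_{s\in I'}(y(s)-v)\le\sum_{t\in I'}\ \sum_{a'<s\le t}\sigma(s,t)=X(I').$$

*(c)* Put $\ell=|I|$ and $K=\lceil\varepsilon^{-1/3}\rceil$. If $d(s)>Ku/\ell$, then $d(s)R(s)\ge u$ unless $R(s)<\ell/K$. The exceptional slots contribute at most $u\ell/K$.

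For every other $s$, round $d(s)$ up to a point $C(s)$ of the grid $\{nu/(K\ell):1\le n\le K^2\}$. Then

$$y(s)\le d(s)R(s)+\frac uK+\sum_{t=s}^b\big(\sigma(s,t)-C(s)\big)^+ .$$

Fix $t$ and a grid point $C$. We claim that the terms $(\sigma(s,t)-C)^+$ with $C(s)=C$ sum to at most $\varepsilon$. Let $s^*$ be the last slot with a nonzero such term. Let $s'$ be the last slot of $(a,s^*)$ with $D(s')\le C$, or $a$ if there is none. The terms with $s\le s'$ vanish. By (12) and $d(s^*)\le C$, the others sum to at most

$$\sum_{s'<s\le s^*}\big(\sigma(s,s^*)-C\big)=g(s^*)-g(s')-C(s^*-s')\le\varepsilon .$$

There are $\ell K^2$ pairs $(t,C)$. Thus (c) holds with $\kappa=2u/K+\varepsilon K^2=o(1)$. ∎

## Appendix G: Proof of Theorem 3

*(a)* Choose $\xi>0$ with $(1+\xi)\chi<1$. Put

$$\ell=\Big\lceil(1+\xi)N\int_0^1\frac{ds}{p(s)}\Big\rceil,\qquad B'=\frac B{\min p},\qquad Z=\|c\|_\infty(\ell+B').$$

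Call a slot *exceptional* if some height exceeds $Z$.

*Step 1: exceptional slots are rare.* Suppose that $t>\ell$ and $x_i(t)>Z$. For $t-\ell\le s<t$,

$$z_i(s)\ge x_i(s)>\|c\|_\infty(s-t+\ell+B').$$

By Lemma 1, this exceeds $z_j(s)$ for every user $j$ delivered in $[t-\ell,s)$. So during these $\ell$ slots, no user is scheduled again after a delivery. With $G_j$ as in Appendix E, this requires $\sum_jG_j(t-\ell)\ge\ell$. The mean of this sum is $N\int_0^11/p+O(1)$. By a Chernoff bound, the event has probability $e^{-\Omega(N)}$.

*Step 2: the older of two neighbors has priority.* Consider a slot that is not exceptional. Let $|i-j|=1$ and $a_j>a_i=a$. Then

$$\frac{z_j-z_i}{c_j}\ge\big[\zeta(a+1,p_j)-\zeta(a,p_i)\big]-z_i\Big|\frac1{c_j}-\frac1{c_i}\Big| .$$

The subtracted term is at most $(1+\xi)\chi+o(1)$ as $N\to\infty$. By Lemma 1, there is a constant $a_0$ such that the bracket exceeds this bound for all $a\ge a_0$ and large $N$. For $a<a_0$, the subtracted term is $O(1/N)$, while the bracket is bounded away from zero. Hence $z_j>z_i$ for large $N$.

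*Step 3: the rates are equal.* Suppose that user $i$ has two consecutive deliveries with no delivery of its neighbor $j$ between them. At the second one, $a_j>a_i$. By Step 2, that slot is exceptional. Thus $n_i(T)-n_j(T)$ is at most one plus the number of exceptional slots.

Adding along the chain shows that all delivery rates agree up to $e^{-\Omega(N)}$. Since $\sum_j\mathbb En_j(T)/p_j=T$, each rate is at most $(1+o(1))/\sum_jp_j^{-1}$. Propositions 2(a) and 2(c) now give (5).

The right side of (5) equals $\mathbb Ec^{r+1}/(\mathbb Ec)^{r+1}$ under the probability density proportional to $1/p$. By Jensen's inequality, it exceeds $1$ unless $c$ is constant.

*(b)* Fix $0<\tau<1$. Take $K$ classes of $M$ users each, with reliable channels. Class $i$ has $c_i=e^{\tau i/K}$ and initial age $K+1-i$. Then $\delta=O(1/K)$. By Lemma 1, for large $K$,

$$\frac{\zeta(a+1,1)}{\zeta(a,1)}>e^{\tau/K}\qquad(1\le a<K).$$

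Suppose that class $i$ has age $K$, and that class $i+n$, counted modulo $K$, has age $K-n$. The classes before $i$ have smaller weights and smaller ages. The classes after $i$ have smaller indices by the last inequality. So class $i$ is scheduled, and the same configuration recurs with $i+1$ in place of $i$.

The policy is therefore round robin, and

$$J^{WI}=(1+o(1))\frac{MK^r}{r+1}\sum_{i=1}^Kc_i^{r+1}.$$

Applying Proposition 2(c) on each channel separately, together with Proposition 2(b), gives $J^*=(1+o(1))\frac M{r+1}\big(\sum_{i=1}^Kc_i\big)^{r+1}$. As $K\to\infty$, the ratio tends to

$$\frac{\int_0^1e^{(r+1)\tau s}\,ds}{\big(\int_0^1e^{\tau s}\,ds\big)^{r+1}} .$$

Letting $\tau\uparrow1$ proves (6). ∎
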